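\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\adj}{\smile}

\title{One-Dimensional Spectrally-Gapped Insulators:\\
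A Classification by Straight-Line Homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chung and Shapiro proved that, in each Altland--Zirnbauer class, the path-components of the space of local, spectrally-gapped, one-dimensional bulk Hamiltonians are given by the first column of Kitaev's table. We give a short, self-contained proof in which one construction serves all ten classes and every value of the index. It uses neither K-theory, nor Kuiper's theorem, nor a classification of local unitaries. Our paths are made of straight lines between Hamiltonians whose anti-commutator is non-negative. As a by-product, two insulators with the same index are joined by at most ten such lines, with an explicit lower bound on the gap along the way.
\end{abstract}

\tableofcontents

\section{Introduction}

Topological insulators \cite{HK10} carry quantized indices which cannot change while the material remains insulating. For non-interacting electrons, the possible values are recorded in Kitaev's table \cite{Kit09}, whose rows are the ten symmetry classes of Altland and Zirnbauer \cite{AZ97}. Its one-dimensional column is shown in Table~\ref{table:Kitaev}. The table is usually derived from K-theory, also in the presence of disorder \cite{Thi16,PSB16}. That derivation leaves open whether the index is \emph{complete}: can two Hamiltonians with the same index be deformed into each other on the given Hilbert space, without closing the gap and without losing locality or symmetry?

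\begin{table}[b]
\centering
\begin{tabular}{c|ccc|c|c}
Class $\Sigma$ & $\Theta^2$ & $\Xi^2$ & $\Pi$ & $G_\Sigma$ & $\nu(F)$\\
\hline
A    &      &      &     & $0$     & $0$\\
AIII &      &      & yes & $\ZZ$   & $\tr\Pi|_F$\\
\hline
AI   & $+1$ &      &     & $0$     & $0$\\
BDI  & $+1$ & $+1$ & yes & $\ZZ$   & $\tr\Pi|_F$\\
D    &      & $+1$ &     & $\ZZ_2$ & $\dim F \bmod 2$\\
DIII & $-1$ & $+1$ & yes & $\ZZ_2$ & $\frac12\dim F \bmod 2$\\
AII  & $-1$ &      &     & $0$     & $0$\\
CII  & $-1$ & $-1$ & yes & $2\ZZ$  & $\tr\Pi|_F$\\
C    &      & $-1$ &     & $0$     & $0$\\
CI   & $+1$ & $-1$ & yes & $0$     & $0$
\end{tabular}
\caption{The one-dimensional column $G_\Sigma$ of the Kitaev table. A blank means that the symmetry is absent. The last column is the index of a finite-dimensional space $F$ of zero modes.}
\label{table:Kitaev}
\end{table}

Chung and Shapiro \cite[Theorem 5.12]{CS23} showed that in one dimension the answer is yes, when locality means a compact commutator with the projection onto a half-line. They reduce the problem to five spaces of local unitaries and five spaces of local self-adjoint unitaries. These are classified by means of factorization lemmas, Kuiper's theorem \cite{Kui65} and a variant of it, with separate constructions for the operators of odd index in classes D and DIII. Their later proof, valid in all dimensions \cite{CS26}, computes K-groups and then lifts the result to path-components. The purpose of this paper is to prove the one-dimensional theorem (Theorem~\ref{thm:main} below) with much less.

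Let us describe the argument. If $A$ and $B$ are invertible and self-adjoint and $AB+BA\geq0$, then the straight line from $A$ to $B$ is gapped. Locality and symmetry are linear constraints, so they hold on that line automatically. After flattening the two given Hamiltonians we proceed in three steps.
\begin{enumerate}
\item \emph{Move the cut.} We transfer finitely many states from the right half-line to the left one. This does not affect locality, and it can be done so that both indices become zero. Non-zero indices therefore need no treatment of their own.
\item \emph{Decouple.} A flat Hamiltonian of index zero is one straight line away from a Hamiltonian which does not couple the two sides.
\item \emph{Connect each side.} Two non-trivial flat Hamiltonians on one side are at most six straight lines apart.
\end{enumerate}
The last two steps rest on the same identity, Lemma~\ref{lem:midpoint}. The ten classes have to be listed only in the linear algebra of Lemma~\ref{lem:gapping} and in the choice of the transferred states.

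As for existing literature, the closest work besides \cite{CS23} is that of Cedzich, Geib, Gr\"unbaum, Stahl, Vel\'azquez, Werner and Werner \cite{CGG18}. They classify symmetric quantum walks and Hamiltonians without K-theory, under the same notion of locality. They require only an essential gap, so that eigenvalues may enter the gap along their paths. The index and the two lemmas of Section~\ref{sec:abstract} are essentially theirs, and have their roots in \cite{ABS64,AS69}. The strategy of decoupling first appears in both \cite{CGG18} and \cite{CS23}. In the non-chiral classes the decoupled operator $V$ of Theorem~\ref{thm:decoupling} is, up to choices on a kernel, the one built in \cite[Section 4]{CS23} following \cite{ACD15}. There it is reached by conjugating with a local unitary, which must itself be deformed to the identity. The operator in Lemma~\ref{lem:midpoint} is the symmetry that Davis \cite{Dav58} associates with two subspaces; see \cite{AC17} for its role as a geodesic midpoint. Rotating an operator to its negative through an anti-commuting one is a standard device for Clifford modules, and the effect of moving the cut is a form of the essential codimension of \cite{BDF73}. What we add is the observation that one inequality makes all the homotopies linear, and that a common cut removes the case of non-zero index. Together these dispense with the homotopy theory of unitaries. The bound on the gap is, to our knowledge, new.

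The plan is as follows. Section~\ref{sec:abstract} sets up the symmetries and the index. Section~\ref{sec:homotopies} constructs the homotopies. Section~\ref{sec:bulk} introduces the lattice and proves the classification. Appendix~\ref{sec:bases} proves the one fact about anti-unitary operators that we use.

\paragraph{Notations and conventions}
\begin{itemize}
\item Hilbert spaces are complex and separable. Operators are bounded, and sets of operators carry the norm topology. Projections are orthogonal.
\item $\{A,B\}:=AB+BA$ and $\gap(A):=\operatorname{dist}(0,\sigma(A))$. We set $\sgn(0):=0$.
\item If $P$ projects onto $M$, then $A_M$ is the compression $PAP$, viewed as an operator on $M$.
\item $\ess$ is the spectrum in the Calkin algebra. A self-adjoint $T$ is Fredholm iff $0\notin\ess(T)$. In that case $\ker T$ is finite-dimensional and $0$ is not an accumulation point of $\sigma(T)$.
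\end{itemize}

\section{Abstract symmetry constraints and indices}\label{sec:abstract}

Fix a class $\Sigma$. It prescribes which of the anti-unitaries $\Theta$ (time reversal) and $\Xi$ (particle-hole) are present, their squares, and whether there is a chiral symmetry $\Pi=\Pi^*=\Pi^{-1}$. When $\Theta$ and $\Xi$ are both present they commute, and $\Pi$ is $\Theta\Xi$ if $\Theta^2=\Xi^2$ and $i\Theta\Xi$ otherwise. Thus $\Pi$ commutes with $\Theta$ in classes BDI and CII and anti-commutes with it in CI and DIII, as in \cite[Remark 5.9]{CS23}.

A Hamiltonian is to commute with $\Theta$ and anti-commute with $\Xi$ and $\Pi$. If all three are present, the condition on $\Xi$ follows from the other two. We therefore put $\Omega:=\Pi$ in the chiral classes and $\Omega:=\Xi$ in classes C and D, and keep only $\Theta$ and $\Omega$. They satisfy
\begin{equation}\label{eq:relations}
\Theta^2=\pm1,\qquad \Omega^2=\pm1,\qquad \Theta\Omega=\pm\Omega\Theta .
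\end{equation}
Throughout, a condition involving an absent symmetry is void.

\begin{defn}[modules and Hamiltonians]
A \emph{module} is a Hilbert space equipped with the symmetries of the class $\Sigma$, and a \emph{submodule} is a closed invariant subspace. A \emph{Hamiltonian} on a module is a self-adjoint operator $T$ with $T\Theta=\Theta T$ and $T\Omega=-\Omega T$. It is \emph{flat} if $T^2=1$, and \emph{non-trivial} if $\ess(T)$ meets both $(-\infty,0)$ and $(0,\infty)$.
\end{defn}

A flat Hamiltonian is non-trivial iff both of its eigenspaces are infinite-dimensional. These eigenspaces are preserved by $\Theta$ and exchanged by $\Omega$. The orthogonal complement of a submodule is a submodule. Real linear combinations, direct sums and compressions to submodules of Hamiltonians are Hamiltonians, and so is $ABA$ if $A$ and $B$ are. For a symmetry $g$ and a bounded real Borel function $f$ we have $gf(T)g^{-1}=f(gTg^{-1})$. Hence $\sgn T$ is a Hamiltonian, and $\ker T$ and $\im\chi_{(-\ve,\ve)}(T)$ are submodules. In the chiral classes we write $M_\pm:=\ker(\Pi\mp1)$ for a module $M$.

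\begin{defn}[index]
For a finite-dimensional module $F$, let $\nu(F)$ be given by Table~\ref{table:Kitaev}. For a Fredholm Hamiltonian $T$, let $\ind T:=\nu(\ker T)$.
\end{defn}

In classes CII and DIII we have $\Theta^2=-1$, so every finite-dimensional $\Theta$-invariant subspace has even dimension (Lemma~\ref{lem:bases}). Applying this to $F_\pm$ in CII and to $F$ in DIII shows that $\nu$ takes values in $G_\Sigma$. Clearly $\nu$ is additive under direct sums. It measures the obstruction to opening a gap:

\begin{lem}[existence of flat Hamiltonians]\label{lem:gapping}
A finite-dimensional module $M$ carries a flat Hamiltonian iff $\nu(M)=0$. An infinite-dimensional module $M$ always carries one, provided that in the chiral classes both $M_+$ and $M_-$ are infinite-dimensional.
\end{lem}

\begin{proof}
Let $m$ be a flat Hamiltonian on $M$, with $\dim M<\infty$. In the chiral classes $\tr\Pi=\tr(m\Pi m)=-\tr\Pi$. In classes D and DIII we have $\dim M=2\dim\ker(m-1)$, and in DIII the $\Theta$-invariant space $\ker(m-1)$ has even dimension. So $\nu(M)=0$.

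Conversely, let $\nu(M)=0$, or let $M$ be infinite-dimensional as in the statement. We construct $m$ with the help of Lemma~\ref{lem:bases}.
\begin{itemize}
\item A, AI, AII. Take $m=1$.
\item C, D. Here $\dim M$ is even or infinite. So $M$ is unitarily equivalent to a direct sum of copies of $\CC^2$ with $\Xi(a,b)=(\pm\bar b,\bar a)$, the sign being that of $\Xi^2$. Take $m(a,b)=(a,-b)$ on each copy.
\item AIII, BDI, CII. Here $\dim M_+=\dim M_-$ and $\Theta$ preserves $M_\pm$. Choose a unitary $u:M_+\to M_-$ commuting with $\Theta$. Take $m=u$ on $M_+$ and $m=u^*$ on $M_-$.
\item CI, DIII. Here $\Theta$ exchanges $M_+$ and $M_-$, and in DIII $\dim M_+$ is even or infinite. Choose an anti-unitary $J$ on $M_+$ with $J^2=\Theta^2$. Take $m=\Theta J$ on $M_+$ and $m=J\Theta=(\Theta J)^*$ on $M_-$. Then $m\Theta$ and $\Theta m$ both equal $\Theta^2J$ on $M_+$ and $\Theta J\Theta$ on $M_-$.\qedhere
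\end{itemize}
\end{proof}

\begin{lem}[stability]\label{lem:stability}
On the Fredholm Hamiltonians of an infinite-dimensional module, the index and the property of being non-trivial are locally constant. In particular, both are unchanged by the addition of a compact Hamiltonian.
\end{lem}

\begin{proof}
The numbers $\min\ess(T)$ and $\max\ess(T)$ depend continuously on $T$ and never vanish, so their signs are locally constant. This settles non-triviality.

Given $T$, choose $\ve>0$ with $\sigma(T)\cap[-\ve,\ve]\subseteq\{0\}$, and let $P$ project onto $\ker T$. For $T'$ near $T$, the Riesz projection $P':=\chi_{(-\ve,\ve)}(T')$ satisfies $\|P'-P\|<1$. So $P':\ker T\to\im P'$ is a linear bijection commuting with the symmetries, whence $\nu(\im P')=\ind T$. The module $\im P'\ominus\ker T'$ carries the flat Hamiltonian $\sgn T'$, so $\nu(\im P')=\ind T'$ by Lemma~\ref{lem:gapping}.

For the last assertion, follow the straight line between the two operators.
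\end{proof}

\section{Equivariant homotopies of flat Hamiltonians}\label{sec:homotopies}

\begin{defn}[adjacency]
Two invertible Hamiltonians $A,B$ on the same module are \emph{adjacent}, written $A\adj B$, if $\{A,B\}\geq0$.
\end{defn}

This relation is reflexive, symmetric and compatible with direct sums. If $A\adj B$, then
\begin{equation}\label{eq:line}
\big((1-t)A+tB\big)^2\geq(1-t)^2A^2+t^2B^2\qquad(t\in[0,1]).
\end{equation}
Hence the straight line from $A$ to $B$ consists of invertible Hamiltonians, with gap at least $1/\sqrt2$ if $A$ and $B$ are flat. By Lemma~\ref{lem:stability}, a Hamiltonian adjacent to a non-trivial one is non-trivial.

This section has two results. Neither mentions locality.

\begin{thm}[Decoupling]\label{thm:decoupling}
Let $S$ be a flat Hamiltonian on a module and $M$ a submodule. Suppose that $\ker S_M$ is finite-dimensional and $\nu(\ker S_M)=0$. Then $S$ is adjacent to a flat Hamiltonian of the form $V=V_M\oplus V_{M^\perp}$.
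\end{thm}

\begin{thm}[Connecting non-trivial flat Hamiltonians]\label{thm:connecting}
For any two non-trivial flat Hamiltonians $S,S'$ on the same module, there are flat Hamiltonians $S=S_0\adj S_1\adj\dots\adj S_6=S'$.
\end{thm}

We prove two lemmas first. The main one provides a common neighbor of two flat Hamiltonians, away from the subspace on which they are opposite.

\begin{lem}[the midpoint]\label{lem:midpoint}
Let $S,S'$ be flat Hamiltonians and $T:=S+S'$. Then $\ker T$ reduces $S$, and
\[
\{S,\sgn T\}=|T|.
\]
\end{lem}

\begin{proof}
From $S^2=S'^2=1$ we get $ST=TS'$, $S'T=TS$ and $\{S,T\}=T^2$. By the first two identities $S$ commutes with $T^2$, hence with $|T|$ and with the projection onto $\ker T$. The third now reads $|T|\,\{S,\sgn T\}=|T|^2$. Both $\{S,\sgn T\}$ and $|T|$ take values in $(\ker T)^\perp$, where $|T|$ is injective, so they are equal.
\end{proof}

\begin{lem}[reversing the sign]\label{lem:flip}
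If $S$ is a non-trivial flat Hamiltonian on $M$, then some flat Hamiltonian $m$ anti-commutes with $S$. In particular $S\adj m\adj -S$.
\end{lem}

\begin{proof}
Let $\widetilde S:=S\oplus(-S)$ on $M\oplus M$. The eigenspaces of $S$ and $\widetilde S$ are infinite-dimensional and $\Theta$-invariant. So Lemma~\ref{lem:bases} gives unitaries $w_\pm:\ker(S\mp1)\to\ker(\widetilde S\mp1)$ commuting with $\Theta$. If $\Omega$ is present, replace $w_-$ by $\Omega w_+\Omega^{-1}$. By \eqref{eq:relations}, the unitary $w:=w_+\oplus w_-$ then commutes with both $\Theta$ and $\Omega$. Since $S=w^*\widetilde Sw$, we may take
\[
m:=w^*\begin{bmatrix}0&S\\S&0\end{bmatrix}w.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decoupling}]
Let $Q$ be $+1$ on $M$ and $-1$ on $M^\perp$. We apply Lemma~\ref{lem:midpoint} to $S$ and its mirror image $QSQ$, so that
\[
T=S+QSQ=2(S_M\oplus S_{M^\perp}),\qquad \ker T=E\oplus E',
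\]
with $E:=\ker S_M$ and $E':=\ker S_{M^\perp}$. Both $S$ and $Q$ preserve $\ker T$, and they anti-commute on it. Hence $S$ exchanges $E$ and $E'$. By Lemma~\ref{lem:gapping} there is a flat Hamiltonian $m$ on $E$. Extend it by zero and put
\[
V:=\sgn T+m-SmS.
\]
The three terms commute with $Q$, and they are flat Hamiltonians on the complementary submodules $(\ker T)^\perp$, $E$ and $E'$ respectively. So $V$ is flat and of the required form. Finally, $m-SmS$ anti-commutes with $S$, and therefore $\{S,V\}=|T|\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connecting}]
Let $T:=S+S'$ and decompose the module as $(\ker T)^\perp\oplus\ker T$. Let $R$ be the restriction of $\sgn T$ to the first summand, and $K$ the restriction of $S$ to the second. Both are flat, and $S'=-K$ on $\ker T$. Lemma~\ref{lem:midpoint}, applied to $S$ and to $S'$, gives
\[
S\adj R\oplus K,\qquad R\oplus(-K)\adj S'.
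\]
In particular $R\oplus K$ and $R\oplus(-K)$ are non-trivial. It remains to join them in four steps.

If $R$ is non-trivial, apply Lemma~\ref{lem:flip} first to $R$ and then to the whole operator:
\[
R\oplus K\adj m\oplus K\adj(-R)\oplus K\adj m'\adj R\oplus(-K).
\]
Otherwise one of the eigenspaces of $R$ is finite-dimensional. The eigenspaces of $K$ and of $-K$ for that same eigenvalue must then be infinite-dimensional, so $K$ is non-trivial. Lemma~\ref{lem:flip} now gives $R\oplus K\adj R\oplus m\adj R\oplus(-K)$, and we pad the chain by repeating a term.
\end{proof}

\section{Classification of bulk one-dimensional insulators}\label{sec:bulk}

\subsection{Insulators}

Fix $N$ and let $\calH:=\ell^2(\ZZ)\otimes\CC^N$, with position operator $X$. Let $\Lambda:=\chi_{[1,\infty)}(X)$, $\calH_R:=\im\Lambda$ and $\calH_L:=\ker\Lambda$. We abbreviate the compressions of $A$ to these half-lines by $A_R$ and $A_L$.

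\begin{assumption}[on-site symmetries]\label{ass:onsite}
The symmetries commute with $X$. In the chiral classes, $\Pi$ has both eigenvalues $\pm1$ on every site.
\end{assumption}

This is implied by \cite[Assumptions 5.8 and 5.10]{CS23}. It makes $\calH_L$ and $\calH_R$ submodules.

An operator $A$ is \emph{local} if $[A,\Lambda]$ is compact. The local operators form a C$^*$-algebra. An \emph{insulator} is a local invertible Hamiltonian $H$ on $\calH$. It differs from $H_L\oplus H_R$ by a compact operator, so $H_L$ and $H_R$ are Fredholm Hamiltonians.

\begin{defn}[bulk insulators]\label{def:bulk}
An insulator $H$ is a \emph{bulk insulator} if both $H_L$ and $H_R$ are non-trivial. The space of bulk insulators of class $\Sigma$ is denoted by $\calI_{B,\Sigma}$.
\end{defn}

\begin{rem}[this is the space of \cite{CS23}]
The bulk condition of \cite[Definitions 4.1 and 5.7]{CS23} asks that $\sgn H$ be a compact perturbation of a direct sum of two self-adjoint unitaries, one on each half-line, all of whose eigenspaces are infinite-dimensional. To compare the two conditions, choose a continuous $f$ which equals $-1$ on the negative part and $+1$ on the non-negative part of $\sigma(H)\cup\sigma(H_L)\cup\sigma(H_R)$. Then $\sgn H=f(H)$ is a compact perturbation of $f(H_L)\oplus f(H_R)$, a direct sum of self-adjoint unitaries. So their condition holds iff $f(H_L)$ and $f(H_R)$ both have essential spectrum $\{\pm1\}$, which is Definition~\ref{def:bulk}.
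\end{rem}

\subsection{The classification}

\begin{thm}[Kitaev's table in one dimension]\label{thm:main}
For every $N$ and every class $\Sigma$, the map $H\mapsto\ind H_R$ induces a bijection
\[
\pi_0(\calI_{B,\Sigma})\xrightarrow{\ \sim\ }G_\Sigma .
\]
Moreover, any $H,H'\in\calI_{B,\Sigma}$ with the same index are joined within $\calI_{B,\Sigma}$ by at most ten straight lines, on which the gap is at least $\min\{\gap(H),\gap(H'),1/\sqrt2\}$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:stability}, the index is constant along any path of insulators, and such a path stays in $\calI_{B,\Sigma}$ if it starts there. Fix $k\in G_\Sigma$. We must show that the bulk insulators of index $k$ form a non-empty, path-connected set.

\medskip\noindent\emph{Moving the cut.}
Choose a finite-dimensional submodule $F\subset\calH_R$ with $\nu(F)=k$. For $k=0$ take $F=\{0\}$. Otherwise, using Lemma~\ref{lem:bases}, take
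\begin{itemize}
\item in AIII, BDI and CII, a $\Theta$-invariant subspace of dimension $|k|$ on which $\Pi=\sgn k$;
\item in D, the line through a vector fixed by $\Xi$;
\item in DIII, the span of $\psi$ and $\Theta\psi$, where $\Pi\psi=\psi\neq0$.
\end{itemize}
Put $M:=\calH_R\ominus F$, so that $M^\perp=\calH_L\oplus F$. The projection onto $M$ differs from $\Lambda$ by finite rank. Hence every operator which is block diagonal with respect to $M\oplus M^\perp$ is local.

For any insulator $A$, the Hamiltonians $A_R-(0_F\oplus A_M)$ and $A_{M^\perp}-(A_L\oplus0_F)$ have finite rank. So $A_M$ and $A_{M^\perp}$ have the same essential spectra as $A_R$ and $A_L$ respectively. In particular they are Fredholm, and $A$ is a bulk insulator iff both are non-trivial. Lemma~\ref{lem:stability} also gives
\begin{equation}\label{eq:cut}
\ind A_R=k+\ind A_M .
\end{equation}

\medskip\noindent\emph{Surjectivity.}
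In classes A, AI and AII we have $k=0$, and $(-1)^X$ is a bulk insulator. In the other classes, Assumption~\ref{ass:onsite} and Lemma~\ref{lem:gapping} provide flat Hamiltonians on $M$ and on $M^\perp$. They are non-trivial because $\Omega$ exchanges their eigenspaces. Their direct sum is thus a bulk insulator, of index $k$ by \eqref{eq:cut}.

\medskip\noindent\emph{Injectivity.}
Let $H,H'\in\calI_{B,\Sigma}$ have index $k$. The flat Hamiltonian $S:=\sgn H$ is a continuous function of $H$ and hence local. Since $\{H,S\}=2|H|$, we have $H\adj S$, so $S$ is a bulk insulator of index $k$. By \eqref{eq:cut}, $\ind S_M=0$. Theorem~\ref{thm:decoupling} now yields a flat $V=V_M\oplus V_{M^\perp}$ adjacent to $S$. As $V$ is local, the line from $S$ to $V$ consists of insulators. So $V$ is a bulk insulator, which means that both of its blocks are non-trivial.

Construct $S'$ and $V'$ from $H'$ in the same way, with the same $M$. Apply Theorem~\ref{thm:connecting} on $M$ and on $M^\perp$ and take direct sums. We obtain
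\[
H\adj S\adj V=V_0\adj V_1\adj\dots\adj V_6=V'\adj S'\adj H',
\]
where every $V_j$ is flat and block diagonal, hence local. By \eqref{eq:line} these ten straight lines form a path of insulators. It starts in $\calI_{B,\Sigma}$ and therefore stays there.

On the first line $|(1-t)H+tS|=(1-t)|H|+t\geq\min\{\gap(H),1\}$, and similarly on the last. On the other eight the gap is at least $1/\sqrt2$.
\end{proof}

\begin{rem}[formulas for the invariants]
Since $H\adj\sgn H$, the index equals $\nu(\ker(\sgn H)_R)$. In class D this is $\dim\ker(\sgn H)_R \bmod 2$. In the chiral classes, let $U:\calH_+\to\calH_-$ be the off-diagonal block of $\sgn H$. Then $\ker(\sgn H)_R=\ker U_R\oplus\ker U_R^*$, with $\Pi=+1$ on the first summand and $\Pi=-1$ on the second. So the index is the Fredholm index of $U_R$ in AIII, BDI and CII. In DIII, where $\Theta$ exchanges the two summands, it is $\dim\ker U_R\bmod 2$. These are the invariants of \cite[Tables 4 and 5]{CS23}.
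\end{rem}

\appendix
\section{Bases adapted to an anti-unitary}\label{sec:bases}

The following normal form is classical \cite{Wig60}.

\begin{lem}[real and Kramers bases]\label{lem:bases}
Let $J$ be an anti-unitary on a Hilbert space $M$. If $J^2=1$, then $M$ has an orthonormal basis of vectors fixed by $J$. If $J^2=-1$, then $M$ has an orthonormal basis of the form $\{\psi_j,J\psi_j\}_j$.

Consequently, two anti-unitaries with the same square $\pm1$, on spaces of the same dimension, are intertwined by a unitary. One with square $+1$ exists in every dimension, and one with square $-1$ exists iff the dimension is even or infinite.
\end{lem}

\begin{proof}
Take a maximal orthonormal family of the stated form. Its orthogonal complement is $J$-invariant. Suppose that this complement contains a unit vector $\psi$. If $J^2=1$, then $\psi+J\psi$ is fixed by $J$, and if that vector vanishes then $i\psi$ is fixed. If $J^2=-1$, then $\langle\psi,J\psi\rangle=\langle J^2\psi,J\psi\rangle=-\langle\psi,J\psi\rangle$, so $\psi\perp J\psi$. Either way the family can be enlarged, a contradiction. The remaining assertions follow by mapping one such basis to another, and by defining $J$ on a basis.
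\end{proof}

\end{document}
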